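\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Making $3$-manifolds acyclic over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative ring $R$ we classify the compact orientable $3$-manifolds that carry a local system of finite rank free $R$-modules with vanishing homology. This removes the unitarity hypothesis from a theorem of Friedl and Nagel and extends it to positive characteristic and to the integers. We also treat non-orientable manifolds, and over any field we compute how small the twisted Betti numbers can be made.
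\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact connected $3$-manifold and let $R$ be a non-zero commutative ring. We say that $N$ \emph{can be made acyclic over $R$} if for some $n\geq 1$ there is a representation $\alpha\colon\pi_1(N)\to\GL(n,R)$ with $H_j(N;R^n_\alpha)=0$ for every $j$.

The classical examples over $\C$ are the non-trivial characters of lens spaces \cite{Re35} and suitable lifts of the holonomy of hyperbolic manifolds \cite{Ra65,MFP14}. The latter are not unitary. Friedl and Nagel \cite[Theorem~1.1]{FN15a} proved that an orientable $N\neq S^3$ has an acyclic \emph{unitary} representation if and only if its boundary is empty or toroidal and all but at most one of its prime summands are rational homology spheres. Their obstruction for connected sums uses orthogonal complements, so it does not apply to other representations. In \cite{FN15b} they also work with integral representations of irreducible $3$-manifolds and with their reductions modulo almost all primes, but the acyclicity obtained there is over the fields $\C(t)$ and $\F_q(t)$.

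Here we allow all representations and all coefficient rings. We call $R$ \emph{connected} if $0$ and $1$ are its only idempotents, as is the case for every field and for $\Z$. The general case reduces to this one, see Remark~\ref{rem:rings}. We write
\[ \PP=\{\text{primes that are not invertible in }R\},\qquad \La=\Z[\,q^{-1}\mid q\notin\PP\text{ prime}\,].\]
A \emph{$\La$-homology sphere} is a closed orientable $3$-manifold whose first homology is finite, of order divisible by no prime in $\PP$.

\begin{theorem}\label{mainthm}
For a connected ring $R$ and an orientable $3$-manifold $N$ the following are equivalent.
\begin{enumerate}
\item $N$ can be made acyclic over $R$.
\item The boundary of $N$ is empty or toroidal, $\pi_1(N)$ is neither trivial nor a finite $p$-group with $p\in\PP$, and either
\begin{enumerate}
\item at most one prime summand of $N$ is not a $\La$-homology sphere, or
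\item exactly two prime summands are not $\La$-homology spheres, and each of these two is double covered by a $\La$-homology sphere.
\end{enumerate}
\item There are a finite cover $N'$ of $N$, an algebraic unit $z\in\C$ with $|z|=1$, which is a root of unity if $\PP$ is finite, and a character $\rho\colon\pi_1(N')\to\langle z\rangle$ such that $H_*(N';\La[z]_\rho)=0$.
\end{enumerate}
\end{theorem}

By transfer, case (b) can only occur if $2\in\PP$. For $R=\C$ we therefore obtain the list of Friedl and Nagel, now for arbitrary representations: if any complex representation makes $N$ acyclic, then one with finite image does.

For $R=\Z$ the theorem gives, on every aspherical $N$ with empty or toroidal boundary, a local system of lattices that has no homology at all, not even torsion. The manifold $\RP^3\#\RP^3$ can be made acyclic over $\Z$ although neither summand can. There is no local-global principle: $L(2,1)\#L(3,1)$ can be made acyclic over every field, but not over $\Z$.

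Orientability can also be dropped.

\begin{theorem}\label{thm:nonor}
Let $R$ be a connected ring and let $N$ be a non-orientable $3$-manifold. If $2\notin\PP$, assume that no component of $\partial N$ is a projective plane. Then $N$ can be made acyclic over $R$ if and only if every component of $\partial N$ is a torus or a Klein bottle and one of the following holds.
\begin{enumerate}
\item[(a)] $N$ contains no two-sided projective plane, and $N$ is the connected sum of a prime manifold and a $\La$-homology sphere \textup{(}possibly $S^3$\textup{)}.
\item[(b)] $N$ contains a two-sided projective plane, and $H_*(N;\La)\cong H_*(S^1\times\RP^2;\La)$.
\end{enumerate}
\end{theorem}

We give no classification in the excluded case. Proposition~\ref{prop:2complex} shows that it contains the corresponding problem for all finite $2$-complexes.

When $N$ cannot be made acyclic one can ask how close one can come. Fix a field $K$ of characteristic $p\geq0$. For a $3$-manifold $M$ let $o(M)\in\{1,2,\dots,\infty\}$ be the order of the pro-$p$ completion of $\pi_1(M)$ if $p>0$. If $p=0$, put $o(M)=1$ when $b_1(M)=0$ and $o(M)=\infty$ otherwise.

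\begin{theorem}\label{thm:betti}
Let $N$ be an orientable $3$-manifold without spherical boundary components, with prime summands $N_1,\dots,N_k$. Suppose that $\pi_1(N)$ is neither trivial nor a finite $p$-group, and put
\[ \beta=\max\Big\{0,\;k-1-\sum_{i=1}^k\frac1{o(N_i)}\Big\}.\]
Then every $n$-dimensional representation $V$ of $\pi_1(N)$ over $K$ satisfies
\[ \dim H_1(N;V)\geq n(\beta-\chi(N)),\qquad \dim H_2(N;V)\geq n\beta .\]
For some $V\neq0$ both are equalities and $H_0(N;V)=H_3(N;V)=0$.
\end{theorem}

These bounds are the formulas of Lott and L\"uck \cite{LL95} for the $L^2$-Betti numbers of $N$, with $|\pi_1(N_i)|$ replaced by $o(N_i)$.

One question remains open. If $\PP$ is infinite, for instance if $R=\Z$, the representations that we construct are virtually abelian but need not have finite image. We do not know whether every closed hyperbolic $3$-manifold can be made acyclic over $\Z$ by a representation with finite image.

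Section~\ref{sec:twisted} collects the facts about twisted homology that we need, and Section~\ref{sec:main} proves Theorem~\ref{mainthm}. The plan of the existence proof is that of \cite{FN15a}: induce from finite covers, pinch off homology spheres, and use virtual fibering and Nagel's characters on graph manifolds. What is new in that part is the choice of characters for which the relevant determinants are units. Theorems~\ref{thm:nonor} and~\ref{thm:betti} are proved in Sections~\ref{sec:nonor} and~\ref{sec:betti}.

\subsection*{Conventions.}
A $3$-manifold is compact and connected, but orientable only if we say so. Rings are commutative and non-zero, and $R$ is connected except in Remark~\ref{rem:rings}. A \emph{representation} over a ring is a free module of finite positive rank with a linear group action. We use the Geometrization Theorem without further mention.

\section{Twisted homology and cohomology groups}\label{sec:twisted}

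\subsection{Change of coefficients}
Let $X$ be a connected finite CW-complex and let $V$ be a representation of $\pi=\pi_1(X)$ over $R$. The groups $H_*(X;V)$ are the homology of $C_*(\widetilde X)\otimes_{\Z[\pi]}V$. The dual complex computes $H^*(X;V^*)$, which agrees with $H^*(\pi;V^*)$ in degrees $0$ and $1$. Over a field, the Euler characteristic of $H_*(X;V)$ is $\dim V\cdot\chi(X)$. If $X'\to X$ is a finite cover and $V'$ is a representation of $\pi_1(X')$, then by the Eckmann--Shapiro lemma the induced representation of $\pi$ has the same homology as $V'$.

For a ring homomorphism $R\to S$ we write $V_S=V\otimes_RS$.

\begin{lemma}\label{lem:base}
If $H_*(X;V)=0$, then $H_*(X;V_S)=0$ and $H^*(X;V_S^*)=0$.
\end{lemma}

\begin{proof}
A bounded acyclic complex of free modules is contractible. A contraction survives change of rings and dualization.
\end{proof}

By a \emph{residue field} we mean the quotient of $R$ by a maximal ideal. The positive characteristics of residue fields are exactly the primes in $\PP$. Hence a finitely generated abelian group $A$ satisfies $A\otimes\La=0$ if and only if $A\otimes K=0$ for every residue field $K$. Note also that $R$ is a $\La$-algebra.

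\subsection{Three-manifolds}
Every $3$-manifold $M$ satisfies $\chi(\partial M)=2\chi(M)$. If $\chi(M)=0$ and $b_1(M)=0$, then $b_3(M)=1$, so $M$ is closed and orientable. In particular, a $3$-manifold with $\chi(M)=0$ is a $\La$-homology sphere if and only if $H_1(M;\La)=0$.

\begin{lemma}\label{lem:boundary}
Let $V$ be a representation of $\pi_1(M)$ over a field $K$.
\begin{enumerate}
\item If $B\neq\partial M$ is a union of components of $\partial M$, then $H_3(M,B;V)=0$. Hence $H_2(B;V)\to H_2(M;V)$ is injective.
\item Let $P\subset M$ be a projective plane and let $\tau$ generate $\pi_1(P)$. If $H_2(P;V)=0$, then $\chr K\neq2$ and $\tau$ acts trivially on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality $H_3(M,B;V)\cong H^0(M,\partial M\setminus B;V\otimes w)=0$, where $w$ is the orientation character. For (2), the usual cell structure gives $H_2(P;V)=\ker(1+\tau)$. If this is zero, then $(1+\tau)(1-\tau)=0$ gives $\tau=1$, and then $2=1+\tau\neq0$.
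\end{proof}

\subsection{Cocycles}
Let $G$ be a finitely generated group and let $W$ be a representation of $G$ over a field $K$. The space of $1$-cocycles has dimension
\begin{equation}\label{eq:z1}
\dim Z^1(G;W)=\dim W-\dim W^G+\dim H^1(G;W).
\end{equation}
A cocycle on a free product can be prescribed freely on the factors. So, over any ring,
\begin{equation}\label{eq:free}
Z^1(G_1*\dots*G_k;W)=\bigoplus_{i=1}^k Z^1(G_i;W).
\end{equation}
The following elementary inequality takes the place of unitarity.

\begin{lemma}\label{lem:key}
Let $G\to Q$ be an epimorphism with kernel $L$. Suppose that $Q$ is infinite cyclic, or that $Q$ is a finite $p$-group with $p=\chr K$. Then
\[ \dim W^G-\dim H^1(G;W)\leq \frac{\dim W^L}{|Q|},\]
where the right-hand side is $0$ if $Q$ is infinite.
\end{lemma}

\begin{proof}
Put $U=W^L$. We have $U^Q=W^G$, and the inflation map $H^1(Q;U)\to H^1(G;W)$ is injective. It therefore suffices to bound $a-b$, where $a=\dim U^Q$ and $b=\dim H^1(Q;U)$.

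If $Q=\langle t\rangle$ is infinite cyclic, then $a$ and $b$ are the dimensions of the kernel and the cokernel of $t-1\colon U\to U$, so $a=b$.

Let $Q$ be a finite $p$-group. Then $K[Q]$ is an injective module with one-dimensional invariants, and every non-zero module has non-zero invariants. Hence there is an embedding $U\to K[Q]^a$ that is an isomorphism on invariants. By the long exact sequence its cokernel $C$ satisfies $C^Q\cong H^1(Q;U)$. So in the same way $C$ embeds in $K[Q]^b$. Thus $a|Q|-\dim U\leq b|Q|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Proof of the main theorem: $(1)\Rightarrow(2)$}
The obstructions are contained in two propositions. Neither assumes orientability.

\begin{proposition}\label{prop:boundary}
Suppose that a representation $V$ over a field $K$ makes a $3$-manifold $N$ acyclic. If some component of $\partial N$ has non-zero Euler characteristic, then $\chr K\neq2$, some component of $\partial N$ is a projective plane, and the fundamental group of every such component acts trivially on $V$.
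\end{proposition}

\begin{proposition}\label{prop:free}
Let $X$ be a connected finite CW-complex that can be made acyclic over $R$, and let $\pi_1(X)=G_1*\dots*G_k$. Then at most two of the factors satisfy $H_1(G_i;\La)\neq0$. If two of them do, then each of these two has a subgroup $L$ of index two with $H_1(L;\La)=0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
We have $\chi(\partial N)=2\chi(N)=0$. So $\partial N$ has at least two components, and one of them has positive Euler characteristic. By Lemma~\ref{lem:boundary}(1), every component $F$ satisfies $H_2(F;V)=0$. This rules out spheres, and Lemma~\ref{lem:boundary}(2) gives the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $W$ be the dual of an acyclic representation, and let $n$ be its rank. By Lemma~\ref{lem:base} the groups $H^0$ and $H^1$ of $\pi_1(X)$ with coefficients in $W$ vanish. By \eqref{eq:free} this says that the coboundary map
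\[ W\longrightarrow\bigoplus_{i=1}^k Z^1(G_i;W)\]
is an isomorphism. Each $Z^1(G_i;W)$ is therefore finitely generated and projective. As $R$ is connected it has a constant rank $r_i$, and $\sum r_i=n$.

Let $K$ be a residue field. The corresponding map for $W_K$ is also an isomorphism. So each coboundary map $W_K\to Z^1(G_i;W_K)$ is onto. It factors through $Z^1(G_i;W)\otimes_RK$, whence $\dim Z^1(G_i;W_K)\leq r_i$. Both sides sum to $n$, so equality holds for each $i$. We conclude that
\begin{equation}\label{eq:ranks}
H^1(G_i;W_K)=0\quad\text{and}\quad\dim W_K^{G_i}=n-r_i\qquad\text{for every residue field }K.
\end{equation}

Suppose that $H_1(G_i;\La)\neq0$. Then there are a residue field $K$ and an epimorphism $G_i\to Q$, with kernel $L$, such that $Q=\Z$, or $Q=\Z/p$ with $p=\chr K$. Lemma~\ref{lem:key} and \eqref{eq:ranks} give
\begin{equation}\label{eq:half}
n-r_i\leq\frac{\dim W_K^L}{|Q|}\leq\frac n2.
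\end{equation}
Since $\sum r_i=n$, there are at most two such factors. Assume that there are two, and let $G=G_i$ be one of them. Then $r_i=n/2$ and both inequalities in \eqref{eq:half} are equalities. So $|Q|=2$ and $L$ acts trivially on $W_K$.

It remains to pass from this one residue field to all of them. Let $\gamma\colon L\to\GL(n,R)$ be the action on $W$. Let $J\subset R$ be the ideal generated by the entries of the matrices $\gamma(g)-1$ with $g\in L$. It is finitely generated because $L$ is, and $J\neq R$ because $L$ acts trivially on $W_K$.

\begin{claim}
If $\mm$ is a maximal ideal containing $J$, then $\Hom(L,R/\mm)=0$ and $J_\mm=0$.
\end{claim}

Put $E=R/\mm$. Then $W_E$ is a module over $E[G/L]$, and by \eqref{eq:ranks} its invariants have half its dimension. As $G/L$ has order two, it follows in every characteristic that $W_E\cong E[G/L]^{n/2}$. The Eckmann--Shapiro lemma and \eqref{eq:ranks} now give
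\[\Hom(L,E)^{n/2}\cong H^1(G;W_E)=0.\]
Since $J^2\subset\mm J$, each entry of $\gamma(g)-1$ defines a homomorphism from $L$ to the $E$-vector space $J/\mm J$. These homomorphisms must vanish, so $J=\mm J$. Nakayama's lemma gives $J_\mm=0$, and the claim is proved.

At every maximal ideal, $J$ thus localizes to zero or to the unit ideal. Hence $J=J^2$, and so the finitely generated ideal $J$ is generated by an idempotent. Since $R$ is connected and $J\neq R$, we get $J=0$. The claim now applies to all maximal ideals, and it shows that $H_1(L;\La)=0$.
\end{proof}

Now let $N$ be orientable and suppose that it can be made acyclic over $R$. Proposition~\ref{prop:boundary}, applied over any residue field, shows that $\partial N$ is empty or toroidal. If $\pi_1(N)$ is trivial, then $H_0$ never vanishes. If it is a finite $p$-group with $p\in\PP$, then $H_0$ never vanishes over a residue field of characteristic $p$. Finally, the prime summands of $N$ and their double covers have Euler characteristic zero. So Proposition~\ref{prop:free}, applied to the prime decomposition, gives (a) or (b).

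\subsection{Proof of the main theorem: $(2)\Rightarrow(3)\Rightarrow(1)$}
We call a $3$-manifold, orientable or not, \emph{good} if it satisfies statement (3). A good manifold $N$ can be made acyclic over $R$. Indeed, $\La[z]$ is a free $\La$-module of finite rank. Inducing it to $\pi_1(N)$ gives an acyclic representation over $\La$, and Lemma~\ref{lem:base} applies to $\La\to R$. This proves $(3)\Rightarrow(1)$.

A manifold with a good finite cover is good. The next lemma is the pinching argument from \cite[Section~4.2]{FN15a}.

\begin{lemma}\label{lem:pinch}
If $M$ is good and $\Sigma$ is a $\La$-homology sphere, then $M\#\Sigma$ is good.
\end{lemma}

\begin{proof}
Take $M'$, $z$ and $\rho$ as in (3). Then $M\#\Sigma$ is covered by $M'\#\Sigma'$, where $\Sigma'$ is a connected sum of copies of $\Sigma$, and hence a $\La$-homology sphere. Pull back $\rho$ along the pinch map $M'\#\Sigma'\to M'$. On the punctured $\Sigma'$ the coefficients are constant, and this piece has the $\La$-homology of a ball. By the Mayer--Vietoris sequence and the five lemma, the pinch map is an isomorphism on twisted homology.
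\end{proof}

We now go through the prime manifolds. Let $\zeta_m$ be a primitive $m$-th root of unity. Recall that $\zeta_m-1$ divides $m$ if $m$ is a prime, and that it is a unit of $\Z[\zeta_m]$ if $m$ has two distinct prime factors.

\begin{proposition}\label{prop:fibered}
An orientable $3$-manifold $M$ that fibers over $S^1$ is good.
\end{proposition}

\begin{proof}
Choose a fibration with connected fiber $F$. Let $f$ be its monodromy and let $\phi\colon\pi_1(M)\to\Z$ be the induced map. The groups $H_j(F;\Z)$ are free, and
\[ \Delta(t)=\prod_j\det\big(t-f_*\mid H_j(F;\Z)\big)\in\Z[t]\]
is monic with $\Delta(0)=\pm1$ and $\Delta(1)=0$. For an algebraic unit $z$ put $\rho(g)=z^{\phi(g)}$. In the Wang sequence for $H_*(M;\La[z]_\rho)$ the maps are $z^{\pm1}f_*-1$ on $H_j(F;\Z)\otimes\La[z]$, with the sign depending on conventions. So it suffices to find a $z$ as in (3) for which $\Delta(z)\Delta(z^{-1})$ is a unit of $\La[z]$.

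Suppose first that $\PP$ is finite. The polynomial $\Delta$ has finitely many roots in $\overline\Q$ and in each $\overline{\F}_p$ with $p\in\PP$. For a large prime $\ell$, none of these roots is a root of the $\ell$-th cyclotomic polynomial. The resultant of the two polynomials is then a unit of $\La$, and we can take $z=\zeta_\ell$.

In general, define $D\in\Z[x]$ by $D(t+t^{-1})=\Delta(t)\Delta(t^{-1})$. Its leading coefficient is $\pm1$, it is non-negative on $[-2,2]$, and $D(2)=0$. Choose $x_0\in(1,2)$ with $D(x_0)>0$, and then $m\geq1$ with $x_0^mD(x_0)>1$. By the intermediate value theorem there is a $y\in(x_0,2)$ with
\[ y^mD(y)=1.\]
This equation shows that $y$ is an algebraic integer. A root $z$ of $t^2-yt+1$ is therefore an algebraic unit, and $|z|=1$ because $|y|<2$. The ring $\Z[z]$ contains $z^{-1}$ and hence $y$. So $\Delta(z)\Delta(z^{-1})=D(y)$ is a unit of $\Z[z]$, with inverse $y^m$.
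\end{proof}

\begin{proposition}\label{prop:infinite}
Let $M$ be a prime orientable $3$-manifold with empty or toroidal boundary and infinite fundamental group. Then $M$ is good.
\end{proposition}

\begin{proof}
The manifold $S^1\times S^2$ fibers, so we may assume that $M$ is irreducible. If $M$ is not a closed graph manifold, then a finite cover of $M$ fibers over $S^1$, by work of Agol, Wise, Przytycki--Wise and Wang--Yu \cite{Ag08,Ag13,Wi21,PW18,WY97}; see also \cite{AFW15}. Proposition~\ref{prop:fibered} then applies.

Let $M$ be a closed graph manifold. By \cite[Lemma~2.9]{Na16}, after passing to a finite cover we may assume that $M$ is one of the following:
\begin{enumerate}
\item[(i)] a torus bundle over $S^1$;
\item[(ii)] a circle bundle over an orientable surface of positive genus;
\item[(iii)] a union along tori of blocks of the form $(\text{surface})\times S^1$, such that the fibers on the two sides of each torus have non-zero intersection number.
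\end{enumerate}
Case (i) is covered by Proposition~\ref{prop:fibered}. For the other cases, note that a circle with holonomy $z$ is acyclic if $z-1$ is a unit. By the Serre spectral sequence, so is every circle bundle whose fibers have this holonomy.

In case (ii) we pull the bundle back to a sixfold cover of the base, so that its Euler number $e$ is divisible by $6$. The fiber generates a direct summand $\Z/e$ of the first homology. Some character to $\langle\zeta_6\rangle$ therefore sends the fiber to $\zeta_6$, and this character is acyclic.

In case (iii) we use \cite[Theorem~2.15]{Na16}. It says that for every $d\geq2$ coprime to the intersection numbers there is a finite cover $M'$, again of type (iii), with a homomorphism $\pi_1(M')\to\Z/d$ that sends the fiber of every block to $1$. We take for $d$ a product of two distinct large primes and identify $\Z/d$ with $\langle\zeta_d\rangle$. Then all blocks and all tori are acyclic, and by Mayer--Vietoris so is $M'$.
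\end{proof}

\begin{proposition}\label{prop:spherical}
Let $M\neq S^3$ be a spherical $3$-manifold such that $\pi_1(M)$ is not a $p$-group with $p\in\PP$. Then $M$ is good.
\end{proposition}

\begin{proof}
View $G=\pi_1(M)$ as a subgroup of $SO(4)$ that acts freely on $S^3$. We first find an element of $G$ of order $m>1$ such that $\zeta_m-1$ is a unit of $\La[\zeta_m]$. If a prime outside $\PP$ divides $|G|$, we take $m$ to be this prime.

Otherwise $|G|$ has two distinct prime factors. The center of $G$ is non-trivial. Indeed, if $|G|$ is even, then $G$ contains $-1$, the only involution that acts freely. If $|G|$ is odd, then $G$ lifts to $S^3\times S^3$, and it is abelian because subgroups of $S^3$ of odd order are cyclic. We multiply a central element of prime order by an element of a different prime order, and let $m$ be the order of the product.

Thus $M$ is covered by a lens space with fundamental group $\Z/m$. For a faithful character its chain complex over $A=\La[\zeta_m]$ has the form
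\[ 0\to A\xrightarrow{\ \zeta'-1\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ \zeta-1\ }A\to0\]
with primitive $m$-th roots of unity $\zeta$ and $\zeta'$. This complex is acyclic.
\end{proof}

We can now prove $(2)\Rightarrow(3)$. A non-trivial finite $p$-group surjects onto $\Z/p$. So Propositions~\ref{prop:infinite} and~\ref{prop:spherical} apply to every prime $\La$-homology sphere other than $S^3$. By Lemma~\ref{lem:pinch}, every $\La$-homology sphere other than $S^3$ is good.

In case (a) write $N=M\#\Sigma$, where $M\neq S^3$ is prime and $\Sigma$ is a $\La$-homology sphere. If $\pi_1(M)$ is not a finite $p$-group with $p\in\PP$, then $M$ is good by the two propositions, and so is $N$. If it is such a group, then $\Sigma\neq S^3$ by hypothesis. In that case $N$ is covered by a connected sum of $|\pi_1(M)|$ copies of $\Sigma$, which is good.

In case (b) write $N=N_1\#N_2\#\Sigma$, where $\Sigma$ and suitable double covers $\widetilde N_i$ of the $N_i$ are $\La$-homology spheres. Then $N_1\#N_2$ is double covered by $(S^1\times S^2)\#\widetilde N_1\#\widetilde N_2$. So $N$ is good by Proposition~\ref{prop:fibered} and Lemma~\ref{lem:pinch}. This completes the proof of Theorem~\ref{mainthm}.

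\begin{remark}\label{rem:rings}
Let $R$ be any ring and let $N$ be orientable. Then $N$ can be made acyclic over $R$ if and only if $R$ is a finite product of rings $R_j$ such that (2) holds for each $R_j$.

The implication $(2)\Rightarrow(1)$ did not use connectedness, and the ranks over the factors can be made equal by taking direct sums. This gives one direction. Conversely, an acyclic representation and a chain contraction are defined over a finitely generated subring of $R$. This subring is Noetherian, hence a finite product of connected rings, and its idempotents split $R$ accordingly. Theorem~\ref{mainthm} gives (2) for each connected factor, and (2) persists when more primes are inverted.
\end{remark}

\section{Non-orientable $3$-manifolds}\label{sec:nonor}

\subsection{Proof of Theorem~\ref{thm:nonor}}
Suppose that $N$ can be made acyclic over $R$. We apply Proposition~\ref{prop:boundary} over a residue field, chosen of characteristic two if $2\in\PP$. It shows that $\partial N$ consists of tori and Klein bottles. From now on we assume that $N$ has such a boundary. The theorem then follows from the next two propositions.

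\begin{proposition}
Suppose that the non-orientable manifold $N$ contains no two-sided projective plane. Then it can be made acyclic over $R$ if and only if $N=M\#\Sigma$ with $M$ prime and $\Sigma$ a $\La$-homology sphere.
\end{proposition}

\begin{proof}
Let $M$ be a non-orientable prime summand. Since $\chi(M)=0$, it has positive first Betti number, and so do its double covers. If $N$ can be made acyclic, then Proposition~\ref{prop:free} shows that all other summands are $\La$-homology spheres.

Conversely, let $N=M\#\Sigma$ be as stated, and let $M'$ be the orientation cover of $M$. If $M$ is an $S^2$-bundle, then $M'=S^1\times S^2$. Otherwise $M$ is irreducible and contains no two-sided projective plane. Then $\pi_2(M)=0$ by the Projective Plane Theorem \cite{Ep61}, so $M'$ is irreducible. In both cases $M'$ is good by Proposition~\ref{prop:infinite}. Hence so are $M$ and $N$.
\end{proof}

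\begin{proposition}
Let $P$ be a two-sided projective plane in the interior of $N$. Let $X$ be the result of cutting $N$ along $P$, with new boundary components $P_\pm$. The following are equivalent:
\begin{enumerate}
\item[(i)] $N$ can be made acyclic over $R$;
\item[(ii)] $H_*(X,P_-;\La)=0$;
\item[(iii)] $H_*(N;\La)\cong H_*(S^1\times\RP^2;\La)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The boundary of each component of $X$ has even Euler characteristic. So $X$ is connected, and $\chi(X)=1$. Put $G=\pi_1(X)$ and let $\tau_\pm\in G$ generate the images of $\pi_1(P_\pm)$. These elements are orientation reversing involutions. We begin with two observations.

First, over a field the homology of $(X,P_-)$ vanishes in degrees $0$ and $3$, and $\chi(X,P_-)=0$. So (ii) is equivalent to the following statement.
\begin{enumerate}
\item[(ii$'$)] For every residue field $K$, each homomorphism $\psi\colon G\to K$ with $\psi(\tau_-)=0$ is zero.
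\end{enumerate}
Second, every homomorphism $\psi\colon G\to K$ satisfies
\begin{equation}\label{eq:tau}
\psi(\tau_+)=\psi(\tau_-)\qquad\text{if $\chr K\neq2$ or if $N$ is closed.}
\end{equation}
Indeed, if $\chr K\neq2$, then both values are zero. If $\chr K=2$, then $\psi(\tau_\pm)^2=\langle\psi\cup\psi,[P_\pm]\rangle$, and $[P_+]=[P_-]$ in $H_2(X;K)$ when $N$ is closed.

\smallskip
(i)$\Rightarrow$(ii$'$). Let $K$ be a residue field and let $V$ be an acyclic representation over $K$.

\begin{claim}
There is a representation $W$ over $K$ with $H^*(N;W)=0$ and $W^{\tau_-}\neq0$. Moreover, if $\chr K=2$, then $N$ is closed.
\end{claim}

Suppose that $N$ has boundary. Mayer--Vietoris gives $H_2(X;V)\cong H_2(P;V)$, while $H_2(P;V)^2$ embeds in $H_2(X;V)$ by Lemma~\ref{lem:boundary}(1). So $H_2(P;V)=0$. By Lemma~\ref{lem:boundary}(2), $\chr K\neq2$ and $\tau_-$ acts trivially, so we can take $W=V^*$. Now suppose that $N$ is closed. Then both $V^*$ and $V\otimes w$ have vanishing cohomology. If $\tau_-$ has the eigenvalue $1$ on $V$, we take $W=V^*$. Otherwise $\tau_-$ acts on $V$ as $-1$, and we take $W=V\otimes w$. This proves the claim.

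By Mayer--Vietoris, the difference of the two restriction maps is an isomorphism $H^j(X;W)\to H^j(P;W)$. For $j=0$ this gives $\dim W^G=\dim W^{\tau_-}$, and therefore $W^G=W^{\tau_-}$. Pick $0\neq v\in W^G$ and let $\psi(\tau_-)=0$. By \eqref{eq:tau} the cocycle $g\mapsto\psi(g)v$ vanishes on $\tau_-$ and on $\tau_+$. The case $j=1$ shows that it is a coboundary, say $\psi(g)v=gu-u$. Putting $g=\tau_-$ we find $u\in W^{\tau_-}=W^G$. Hence $\psi=0$.

\smallskip
(iii)$\Rightarrow$(ii$'$). Over a residue field $K$, the manifold $N$ has the Betti numbers of $S^1\times\RP^2$. If $\chr K=2$, then $b_3(N;K)=1$, so $N$ is closed. Thus \eqref{eq:tau} applies. Since $\pi_1(N)$ is the HNN extension of $G$ that conjugates $\tau_-$ to $\tau_+$, we get $b_1(N;K)=b_1(X;K)+1$. So $\Hom(G,K)$ is zero if $\chr K\neq2$. If $\chr K=2$, it is spanned by the orientation character, which is non-zero on $\tau_-$.

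\smallskip
(ii)$\Rightarrow$(i) and (iii). The homology $H_*(P;\La)$ consists of $\La$ in degree $0$ and $\La/2$ in degree $1$. Of the two maps $i_\pm\colon H_*(P;\La)\to H_*(X;\La)$, the map $i_-$ is an isomorphism. We have $i_+=i_-$, because $\La/2$ has order at most two and $\tau_+$ reverses orientation. Let $\phi\colon\pi_1(N)\to\Z$ be dual to $P$. In the Mayer--Vietoris sequence for the character $z^\phi$, the map from the homology of $P$ to that of $X$ is $z^{\pm1}i_+-i_-=(z^{\pm1}-1)i_-$. For $z=\zeta_6$ it is an isomorphism, so $N$ is good. For $z=1$ it is zero. So $H_*(N;\La)$ is $\La$, $\La\oplus\La/2$, $\La/2$, $0$ in degrees $0,1,2,3$, which is (iii).
\end{proof}

\begin{remark}
Theorem~\ref{thm:nonor} cannot be read off from the orientation cover. Take the boundary connected sum of two copies of $\RP^2\times[0,1]$, and glue the two remaining projective planes together. The result is a rational homology circle bounded by a Klein bottle, so it can be made acyclic over $\Q$. Its fundamental group is $\Z/2*\Z$, and that of its orientation cover is free of rank two. By Proposition~\ref{prop:free} this cover cannot be made acyclic.
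\end{remark}

\subsection{Projective planes in the boundary}
The next result explains the hypothesis in Theorem~\ref{thm:nonor}. Thickening a $2$-complex with the help of cones on $\RP^2$ is a known device that goes back to Quinn; see \cite{HM93}.

\begin{proposition}\label{prop:2complex}
For every connected finite $2$-complex $Y$ there is a $3$-manifold $N$ with the following property. If $2$ is invertible in $R$, then $N$ can be made acyclic over $R$ if and only if $Y$ can.
\end{proposition}

\begin{proof}
Up to homotopy, $Y$ is a handlebody with discs attached along curves in general position on its boundary. At each double point form the boundary connected sum with $\RP^2\times[0,1]$ along a disc in $\RP^2\times0$. This replaces a disc around the double point by a M\"obius band, through which the two strands can pass disjointly. Lead each curve that is now one-sided through one more such band. Then attach $2$-handles along the resulting disjoint two-sided curves, and call the result $N$. Coning off the boundary components $\RP^2\times1$ gives a space $\widehat N$ that is homotopy equivalent to $Y$.

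As $2$ is invertible, $\RP^2$ has the $R$-homology of a point. So $H_*(N;V)\cong H_*(\widehat N;V)$ for every representation $V$ of $\pi_1(\widehat N)$. It remains to see that an acyclic representation of $\pi_1(N)$ factors through $\pi_1(\widehat N)$. Let $\tau$ generate the fundamental group of some $\RP^2\times1$. By Proposition~\ref{prop:boundary}, the idempotent matrix $(1-\tau)/2$ vanishes modulo every maximal ideal. It is therefore zero.
\end{proof}

\section{The smallest twisted Betti numbers}\label{sec:betti}
In this section all representations are over the field $K$. We first deal with a single prime summand.

\begin{lemma}\label{lem:prime}
Let $M$ be a prime orientable $3$-manifold with infinite fundamental group. Then there is a representation $V$ with $H_j(M;V)=0$ for all $j\neq1$.
\end{lemma}

\begin{proof}
If $M$ is closed, this follows from Theorem~\ref{mainthm}. Otherwise $M$ is irreducible. Cutting along compressing discs shows that it is homotopy equivalent to a wedge of circles and of irreducible manifolds whose boundary is non-empty, incompressible and contains no sphere. Representations as in the lemma on the wedge summands can be given a common dimension, and then they combine to one on the wedge. The case of a circle is clear. So we may assume that $\partial M$ is incompressible.

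The double $D=M\cup M^-$ is irreducible with infinite fundamental group. By Theorem~\ref{mainthm} it has an acyclic representation $U$. Since $b_1(M)>0$, folding $D$ onto $M$ gives a homomorphism $\phi\colon\pi_1(D)\to\Z$ that is surjective on both halves. For $z\in\overline K^\times$ let $U_z$ be $U\otimes_KK(z)$ twisted by the character $z^\phi$.

The boundary matrices for $U_z$ are Laurent polynomials in $z$, and they form an acyclic complex at $z=1$. So they do for all but finitely many $z$. Also, for all but finitely many $z$, the fundamental group of each half contains an element that does not have the eigenvalue $1$ on $U_z$. For a $z$ with both properties we get $H_0(M;U_z)=0$ and
\[ H_2(M;U_z)\cong H_3(D,M;U_z)\cong H_3(M^-,\partial M^-;U_z)\cong H^0(M^-;U_z)=0.\]
Finally $H_3(M;U_z)=0$, as $M$ has boundary. We let $V$ be $U_z$, viewed as a representation over $K$.
\end{proof}

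\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Write $G_i=\pi_1(N_i)$, $o_i=o(N_i)$ and $\sigma=k-1-\sum1/o_i$. We have $\chi(N)=\sum\chi(N_i)$. If $N_i$ has boundary, then $b_1(N_i)>0$ and so $o_i=\infty$.

Suppose that $\sigma<0$, that is, $\sum(1-1/o_i)<1$. Then all $o_i$ are finite and at most one of them exceeds $1$. So $N$ is closed and satisfies (2)(a) for $R=K$, and the theorem follows from Theorem~\ref{mainthm}. From now on we assume that $\sigma\geq0$, so that $\beta=\sigma$.

Let $V$ have dimension $n$, and put $W=V^*$ and $h_j=\dim H_j(N;V)$. We have
\[ \dim Z^1(G_i;W)\geq n\big(1-1/o_i-\chi(N_i)\big).\]
For closed $N_i$ this follows from \eqref{eq:z1} and Lemma~\ref{lem:key}. If $N_i$ has boundary, it follows from \eqref{eq:z1} and the Euler characteristic, because $H^3(N_i;W)=0$. By \eqref{eq:z1} and \eqref{eq:free},
\begin{equation}\label{eq:h1}
h_1-h_0=\sum_{i=1}^k\dim Z^1(G_i;W)-n\geq n(\sigma-\chi(N)).
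\end{equation}
Hence also $h_2=n\chi(N)+h_1-h_0+h_3\geq n\sigma$. These are the two lower bounds.

We turn to sharpness. For each $i$ with $o_i<\infty$ let $Q_i$ be the pro-$p$ completion of $G_i$, or the trivial group if $p=0$. The $Q_i$-cover of $N_i$ is a homology sphere over $K$. For $p>0$ this holds because $G_i$ would otherwise have a larger finite $p$-quotient. Let $N'\to N$ be the cover given by the epimorphism $\pi_1(N)\to\prod Q_i$ that kills the factors with $o_i=\infty$. Denote its degree by $d$, and the number of these factors by $s$.

The $k-1$ spheres of the prime decomposition lift to $d(k-1)$ spheres in $N'$. They cut $N'$ into $\sum d/o_i$ punctured homology spheres and $ds$ punctured copies of summands with $o_i=\infty$. The dual graph has first Betti number $d\sigma-ds+1$, and this is the number of further summands $S^1\times S^2$. Therefore
\[ N'=M_1\#\dots\#M_r\#\Sigma,\qquad r=d\sigma+1\geq1,\]
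where the $M_j$ are prime with infinite fundamental group and $\Sigma$ is a homology sphere over $K$.

Choose representations of the $\pi_1(M_j)$ as in Lemma~\ref{lem:prime}, of a common dimension $n'$, and let $\pi_1(\Sigma)$ act trivially. This defines a representation $V'$ of $\pi_1(N')$ with $H_0(N';V')=0$. Also $H_3(N';V')=0$: if $N'$ is closed, this is the space of invariant vectors, which lies in $H_3(M_1;V')=0$. With coefficients in the dual of $V'$, the space of cocycles has dimension $n'(1-\chi(M_j))$ for $M_j$ and is zero for $\Sigma$. The equality in \eqref{eq:h1}, applied to $N'$, gives
\[ \dim H_1(N';V')=n'\big(r-1-\chi(N')\big)=dn'(\sigma-\chi(N)).\]
The Euler characteristic then gives $\dim H_2(N';V')=dn'\sigma$. The representation of $\pi_1(N)$ induced from $V'$ has dimension $dn'$ and the same homology, so it attains both bounds.
\end{proof}

\end{document}
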